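\documentclass[11pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\del{{\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{L-space homology spheres from planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ozsv\'ath and Szab\'o conjectured that an integer homology sphere with the Heegaard Floer homology of $S^3$ is a connected sum of Poincar\'e spheres. We prove this for the manifolds presented by negative definite planar graphs with positive edges, cycles allowed, in two cases: when the graph has at most one bad vertex, and when no sum of distinct vertices has square $-1$. The second case places no bound on the number of bad vertices.
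\end{abstract}

\section{Introduction.}

This note concerns the simplest open case of the problem of recognizing L-spaces topologically. A rational homology sphere $Y$ is an {\em L-space} if $\widehat{HF}(Y)$ has dimension $|H_1(Y)|$ over $\F=\Z/2\Z$. According to a conjecture of Ozsv\'ath--Szab\'o \cite{OSlectures}, an L-space with $H_1(Y)=0$ is a connected sum of Poincar\'e spheres, with $S^3$ counted as the empty sum. The conjecture holds for graph manifolds \cite{BB}, and a prime counterexample would have to be hyperbolic \cite{Eftekhary,HRW}.

We study it for the manifolds considered by Greene in \cite{Gtriangle}. Let $G$ be a loopless graph drawn in the plane, with vertex set $V$, a weight $m(v)\in\Z$ at each vertex, and a sign on each edge. Parallel edges are allowed. Replace each vertex by a round unknot with framing $m(v)$, and each edge by a clasp of the given sign. This framed link presents a 4-manifold $X(G)$ with boundary $Y(G)$. Polyak observed that every closed, oriented 3-manifold arises in this way; see \cite{Agol}. The lattice $L(G)=H_2(X(G))$ has a basis $E_v$, $v\in V$, and we put $E_S=\sum_{v\in S}E_v$.

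\begin{defin}
We call $G$ {\em negative definite} if all of its edges are positive and $L(G)$ is negative definite. A vertex $v$ of degree $d(v)$ is {\em bad} if $m(v)+d(v)>0$. A subset $S\subset V$ is a {\em unit set} if $E_S$ has square $-1$.
\end{defin}

\noindent Unlike \cite{Gtriangle}, we allow a negative definite graph to have cycles.

For trees the picture is complete. Ozsv\'ath--Szab\'o computed the Floer homology when there is at most one bad vertex \cite{OSplumbed}. N\'emethi proposed lattice cohomology as a model in general \cite{Nlattice}, Greene supplied its surgery triangle \cite{Gtriangle}, and Zemke proved that the model is correct \cite{Zemke}. N\'emethi showed that the L-spaces among these manifolds are the links of rational singularities \cite{Nrational}, and the only homology spheres among such links are $S^3$ and the Poincar\'e sphere.

Once $G$ has cycles, $Y(G)$ need not be a graph manifold, and these results do not apply. The closest earlier work is that of Agol, who showed that $Y(G)$ is an L-space when $G$ is negative definite and has no bad vertex \cite{Agol}. Our main result, Theorem \ref{thm:main}, proves the conjecture for every negative definite graph that has at most one bad vertex, and for every one that has no unit set. The first hypothesis is that of \cite{OSplumbed}. The second holds whenever $X(G)$ has no class of square $-1$.

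The proof has a Floer-theoretic half and a geometric half. The first uses the spectral sequence which Ozsv\'ath--Stipsicz--Szab\'o extracted, for trees, from the link surgery formula \cite{OSS,MO}. We do not need it to collapse, because we can exhibit a single class which survives. The retractions used here adapt Laufer's computation sequences \cite{Laufer} as they appear in \cite{Nlattice}. The second half turns the resulting inequalities into moves which simplify $G$. One of these is a relative of the moves on almost alternating unknot diagrams due to Tsukamoto and McCoy \cite{Tsukamoto,McCoy}.

We fall short of the conjecture for all negative definite graphs. The obstacle is a unit set containing two or more bad vertices, for which we have no simplifying move in general.

\section{Weight functions and surgery descriptions.}\label{s:prelim}

Throughout, $G$ is negative definite, and $\ip{\cdot}{\cdot}$ denotes the {\em negative} of the intersection pairing on $L=L(G)=\Z^V$. Define the {\em excess} of a vertex by $a(v)=-m(v)-d(v)$, and put $a(S)=\sum_{v\in S}a(v)$. Let $e(S)$ count the edges inside $S$, let $\delta(S)$ count the edges leaving $S$, and let $e(S,T)$ count the edges between disjoint sets $S$ and $T$. Then
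\begin{equation}\label{eqn:form}
\ip xx=\sum_{\text{edges }uv}(x_u-x_v)^2+\sum_v a(v)x_v^2,\qquad \ip{E_S}{E_S}=\delta(S)+a(S),\qquad \ip{E_V}{E_S}=a(S).
\end{equation}
Order $L$ coordinatewise, and write $\vee$ and $\wedge$ for the maximum and minimum.

A {\em weight function} is a map $f:L\to\Z$ satisfying $f(x+y)=f(x)+f(y)+\ip xy$. It is determined by the integers $f(E_v)$, which are arbitrary. Weight functions correspond to characteristic vectors $K$ through $2f(x)=\ip xx-K(x)$. Up to the translations $f\mapsto f(\,\cdot+z)-f(z)$, they correspond to spin$^c$ structures on $Y(G)$. Non-negative vectors with disjoint supports pair non-positively, so
\begin{equation}\label{eqn:sub}
f(x\vee y)+f(x\wedge y)\le f(x)+f(y).
\end{equation}
The same inequality holds for $x\mapsto\ip xx$.

\begin{defin}
A point $x\in L$ is a {\em ceiling} of $f$ if $f(x+E_S)>f(x)$ for every non-empty $S\subset V$. It is a {\em floor} if $f(x-E_S)>f(x)$ for every non-empty $S$.
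\end{defin}

\begin{lem}\label{lem:laufer}
Every weight function has a least ceiling $z$. For each $z_0\le z$, there is a sequence $z_0,z_1,\dots,z_l=z$ with $z_{j+1}=z_j+E_{S_j}$, such that $f(x\vee z_{j+1})\le f(x)$ whenever $x\ge z_j$. In particular, $f(x\vee z)\le f(x)$ for all $x$.
\end{lem}

\begin{proof}
A maximal minimizer of $f$ is a ceiling. Any ceiling $y$ satisfies $\ip y{E_v}>-f(E_v)$ for all $v$. A positive definite matrix with non-positive off-diagonal entries has a non-negative inverse, so the ceilings have a common lower bound. Let $z_0$ be any such bound.

If $z_j$ is not a ceiling, choose a minimal non-empty $S_j$ with $f(z_j+E_{S_j})\le f(z_j)$. For $x\ge z_j$ we have $x\wedge z_{j+1}=z_j+E_T$ with $T\subset S_j$, and $f(z_j+E_T)\ge f(z_{j+1})$ by minimality. Thus (\ref{eqn:sub}) gives $f(x\vee z_{j+1})\le f(x)$. As $x\vee z_{j+1}=x+E_{S_j-T}$, a ceiling above $z_j$ also lies above $z_{j+1}$. The sequence therefore ends, and it ends at the least ceiling.
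\end{proof}

We also need a second surgery description. Surround each vertex by a $0$-framed circle $K_v$ bounding a disk $D_v$ in the plane. For each edge $e=uv$, take a $(+1)$-framed circle $C_e$ which is symmetric under reflection in the plane and meets it once in $D_u$ and once in $D_v$. Finally, add $|a(v)|$ symmetric meridians of $K_v$, framed by the sign of $a(v)$. Blowing down all of the $(\pm1)$-framed circles recovers the link defining $Y(G)$. We call this the {\em augmented diagram}; compare \cite{Agol}.

Form a signed graph $\Gamma\subset S^3$ by adding to $G$ a vertex $r$ below the plane, joined directly to each $v$ by $|a(v)|$ parallel edges having the sign of $a(v)$. Surgery on the circles $K_v$ yields the double of the complement of small balls about the vertices of $\Gamma$. The remaining circles become the doubles $C_e$ of the edges of $\Gamma$. Thus $Y(G)$ is obtained by surgery on each $C_e$ with coefficient the sign of $e$, measured against the symmetric framing.

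Changing the coefficient on $C_e$ to $\infty$ deletes $e$, and changing it to $0$ contracts $e$. A loop which bounds a disk in the complement of the graph may be erased, as may two parallel edges to $r$ of opposite signs. With these conventions, deletion and contraction produce graphs of the same form as $\Gamma$. Indeed, loops in the plane bound disks above it, and contracting an edge $vr$ pulls the other edges at $v$ down to $r$.

\section{Statement of the theorem.}

\begin{thm}\label{thm:main}
Let $G$ be a negative definite planar graph such that $Y(G)$ is an integer homology sphere and an L-space. Suppose that either
\begin{enumerate}
\item[(a)] $G$ has no unit set, or
\item[(b)] $G$ has at most one bad vertex.
\end{enumerate}
Then $Y(G)$ is a connected sum of Poincar\'e spheres.
\end{thm}

For a well connected graph, hypothesis (a) only needs to be checked on the set $V$.

\begin{cor}\label{cor:main}
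Let $G$ be a simple, 3-edge-connected, negative definite planar graph with more than one vertex, and suppose that $\sum_v(m(v)+d(v))\ne-1$. If $Y(G)$ is an integer homology sphere, then it is not an L-space.
\end{cor}

\noindent For instance, the corollary applies to $K_4$ with weights $-1,-2,-6,-42$. The remaining sections prove these two statements.

\section{A constraint on L-spaces.}

\begin{prop}\label{prop:floor}
Suppose that $G$ is connected and $Y(G)$ is an L-space. Then for every weight function, each floor is less than or equal to each ceiling.
\end{prop}

\subsection{The spectral sequence.}\label{ss:ss}

Put $N=|V|$, and decompose $\R^V$ into the cubes $\square=(x,S)$ with vertices $x+E_T$, $T\subset S$. Fix a weight function $f$. We apply the link surgery formula and the large surgery theorem of Manolescu--Ozsv\'ath \cite{MO} to the mirror image of our link. They give the following.

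In the spin$^c$ structure belonging to $f$, the completed group $HF^-(-Y(G))$ is the homology of a complex $C=\prod_\square A(\square)$ of $\F[[U]]$-modules. Its differential carries $A(\square)$ into the sum of the $A(\square')$ over the faces $\square'\subset\square$. At a vertex $x$, the homology of $A(x)$ is $\F[[U]]$, generated in degree $2f(x)$ up to an overall shift. For $\square=(x,S)$, let $G'$ be the subgraph induced on $S$, with its weights made sufficiently negative. Then $H_*(A(\square))$ is $HF^-(-Y(G'))$ in one spin$^c$ structure, and the composites of face maps from $\square$ to its vertices are the cobordism maps of $X(G')$ in the corresponding spin$^c$ structures.

By \cite{Agol}, $Y(G')$ is an L-space, so $H_*(A(\square))\cong\F[[U]]$. Let $w(\square)$ be the least value of $f$ on the vertices of $\square$.

\begin{lem}
The map from $H_*(A(\square))$ to the homology of a codimension one face $\square'$ is multiplication by $U^{w(\square')-w(\square)}$.
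\end{lem}

\begin{proof}
First we check that $X(G')$ is sharp, meaning that the inequality $c_1^2+b_2\le 4d(Y(G'),\mathfrak s)$ of \cite{OSabs} is attained for every $\mathfrak s$. The graph $\Gamma'$ associated to $G'$ is connected and has only positive edges, and its cut lattice is $L(G')$. Join two 4-balls by a 1-handle for each vertex of $\Gamma'$, and attach $(+1)$-framed 2-handles along the circles $C_e$. The result has boundary $Y(G')$ and $H_1=0$. Its intersection lattice is the flow lattice of $\Gamma'$, since the contributions of the two balls are mirror images and cancel. The cut and flow lattices have opposite $d$-invariants \cite[Corollary 3.4]{Gmutation}. Hence the bounds which our two fillings place on $\sum_{\mathfrak s}d(Y(G'),\mathfrak s)$ from below and above coincide, and $X(G')$ is sharp.

Translate so that $\square=(0,S)$. The weight function $f'$ for $G'$ equals $f+\sum_{v\in S} n_v\binom{x_v}2$ on $\Z^S$, where $n_v\gg0$ is the amount by which we lowered $m(v)$. Its minimum is therefore $w(\square)$. A negative definite cobordism between rational homology spheres with $b_1=0$ induces an isomorphism on $HF^\infty$ \cite{OSabs}. By sharpness and the degree formula, the map from $\square$ to a vertex $x$ is $U^{f(x)-w(\square)}$. Factoring this map through $\square'$ proves the lemma.
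\end{proof}

Let $P_n$ be the union of the closed cubes with $w\ge n$. For a closed subcomplex $\Omega\subset\R^V$, the cubes of $\Omega$ give a subcomplex $C(\Omega)\subset C$, which we filter by the dimension of the cubes. Assign the level $w(\square)-j$ to the element $U^j\in H_*(A(\square))$. The lemma shows that $d^1$ preserves levels, and identifies the second page of the spectral sequence with Borel--Moore homology:
\begin{equation}\label{eqn:E2}
E^2_k(\Omega)=\prod_n H^{BM}_k(P_n\cap\Omega;\F).
\end{equation}
The differential $d^i$ lowers $k$ by $i$.

\subsection{A class which survives.}

\begin{lem}\label{lem:survive}
Suppose that $Y(G)$ is an L-space, that $0$ is the least ceiling of $f$, and that $f(E_V)=1$. Then $f(y)\ge1$ for every non-zero $y\ge0$.
\end{lem}

\begin{proof}
Take the orthant $\Omega=\{x\in\R^V : x\le E_V\}$, and let $W$ be either $\Omega$ or $\del\Omega$. The open stars of the vertices with $f<n$ form a finite good cover of $W-P_n$. A set of these vertices is a simplex of the nerve exactly when it lies in a cube of $W$.

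Apply Lemma \ref{lem:laufer} with $z_0$ below all of these vertices. The maps $x\mapsto x\vee z_j$ are simplicial self-maps of the nerve, and consecutive ones are contiguous. Here we use $z_j\le0$, so that a coordinate equal to $1$ never changes. Hence the nerve deformation retracts to its full subcomplex on the vertices of the form $E_S$. For $W=\Omega$, this is empty if $n\le0$ and a simplex otherwise. For $W=\del\Omega$, it is empty if $n\le1$ and a cone with apex $E_V$ otherwise.

Since $\Omega$ is homeomorphic to a half-space, $H^{BM}_*(\Omega)=0$. Duality then gives
\[
H_k^{BM}(P_n\cap\Omega)\cong H^{N-k-1}(\Omega-P_n,\ \del\Omega-P_n).
\]
Thus $E^2(\Omega)$ is one-dimensional, supported at $n=1$ and $k=N-1$. It is generated by the cycle $\del\Omega\subset P_1$, whose only filling in $\Omega$ contains the vertex $0\notin P_1$. So $H_*(C(\Omega))\cong\F$, and the image of $[\del\Omega]$ in $E^2(\R^V)$ is a permanent cycle.

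Suppose that $f(y)\le0$ for some non-zero $y\ge0$. Then $y$ is not of the form $E_S$, so $y\notin\Omega$. The only $N$-chains in $\R^V$ with boundary $\del\Omega$ are $\Omega$ and the closure of its complement. The first contains $0$ and the second contains $y$, so neither lies in $P_1$. Hence $[\del\Omega]\ne0$ in $E^2_{N-1}(\R^V)$. No later differential can hit it, since there are no cubes of dimension greater than $N$. Therefore $H_*(C(\Omega))$ injects into $HF^-(-Y(G))$. This is impossible, because $HF^-$ of an L-space has no $U$-torsion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:floor}]
Translate so that $0$ is the least ceiling of $f$. Subtract coordinate functions $x_v$ from $f$, one at a time, for as long as $0$ remains a ceiling, and call the result $f'$. A ceiling of $f'$ is a ceiling of $f$, so $0$ is still the least one.

When the process stops, every vertex lies in a set $S$ with $f'(E_S)=1$. If two such sets intersect, their union is another by (\ref{eqn:sub}). If they are disjoint and joined by an edge, the same follows from $f'(E_S+E_T)=2-e(S,T)$. Since $G$ is connected, $f'(E_V)=1$.

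Lemma \ref{lem:survive} now gives $f(y)\ge f'(y)\ge1$ for every non-zero $y\ge0$. Also $f(x)\ge f(x\vee0)$ for every $x$. Thus the least ceiling is the greatest minimizer of $f$. The same statement for the weight function $f(-x)$ shows that the greatest floor is a minimizer, so it lies below the least ceiling.
\end{proof}

\subsection{Two consequences.}

We use the following form of the polymatroid intersection theorem of Edmonds and Frank; see \cite[Chapters 46, 48 and 49]{Schrijver}. Let $p$ and $q$ be integer-valued functions on the non-empty subsets of $V$, with $p$ supermodular and $q$ submodular on intersecting pairs. If the system $p(S)\le\sum_{v\in S}c_v\le q(S)$ has a real solution, then it has an integer solution.

\begin{prop}\label{prop:criterion}
Suppose that $G$ is connected and $Y(G)$ is an L-space. If $D\in L$ satisfies
\[
\ip D{E_S}\le\ip{E_S}{E_S}-2\qquad\text{for all non-empty }S\subset V,
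\]
then $D\le0$.
\end{prop}

\begin{proof}
The weight function with $f(E_v)=c_v$ has $f(E_S)=\sum_{v\in S}c_v-e(S)$. It has $0$ as a ceiling and $D$ as a floor exactly when
\[
e(S)+1\ \le\ \sum_{v\in S}c_v\ \le\ e(S)+\ip{E_S}{E_S}-\ip D{E_S}-1
\]
for all non-empty $S$. The function $e(S)$ is supermodular, and $2e(S)+\ip{E_S}{E_S}$ is modular, so this system has the form above. By hypothesis, $c_v=\frac12\ip{E_v-D}{E_v}$ is a real solution. Hence there is an integer solution, and Proposition \ref{prop:floor} gives $D\le0$.
\end{proof}

\begin{prop}\label{prop:onebad}
Suppose that $G$ is connected, that $b$ is its only bad vertex, and that $Y(G)$ is an L-space. Then $a(b)=-1$, and $b$ has a neighbor of positive excess.
\end{prop}

\begin{proof}
Orient the edges so that the distance from $b$ never decreases along an edge, and take the weight function
\[
f(x)=x_b+\sum_{u\to v}\binom{x_u-x_v}2+\sum_v a(v)\binom{x_v}2 ,
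\]
where $\binom t2=t(t-1)/2$. Then $f(E_S)$ counts the edges entering $S$, plus one if $b\in S$. So $0$ is a ceiling. Moreover, $f(x)\ge1$ whenever $x_b=1$.

It follows that $f(x)\ge1$ whenever $x_b\ge1$. Otherwise a minimal minimizer of $f$ on this half-space would have $x_b\ge2$ and be a floor, contrary to Proposition \ref{prop:floor}. Now $f(E_V+E_b)=2+a(b)$, so $a(b)=-1$. If $S$ is the set of neighbors of $b$, then $f(E_V+E_S+2E_b)=3+3a(b)+a(S)=a(S)$, so $a(S)\ge1$.
\end{proof}

\section{Definition of the moves.}

\subsection{Removing a unit set.}

\begin{lem}\label{lem:unit}
Let $L(G)$ be unimodular, and let $S$ be a unit set. Suppose that either $S$ has no bad vertex, or it has exactly one bad vertex $b$, where $a(b)=-1$ and $b$ has a neighbor $g\in V$ with $a(g)>0$. Then $Y(G)\cong Y(G')$ for a negative definite graph $G'$ with one vertex fewer, such that $\Gamma'$ has no more negative edges than $\Gamma$.
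\end{lem}

\begin{proof}
Cone off the subgraph induced on $S$ from a point above the plane. A regular neighborhood of this cone is a ball. Its boundary sphere $\Sigma$ meets $\Gamma$ once in each edge leaving $S$. By (\ref{eqn:form}), the signs of these edges add up to $1$. We regard $\Sigma$ as lying in one half of the double described in \S\ref{s:prelim}.

If $S$ has no bad vertex, then $\Sigma$ meets a single edge $e'$. The meridian of $C_{e'}$ bounds a disk in the link complement, and twisting along this disk changes the coefficient on $C_{e'}$ from $1$ to $0$. So we may take $\Gamma'=\Gamma/e'$. Its lattice is a sublattice of $L(G)$, and hence is definite.

In the other case, $\Sigma$ meets the negative edge $n=br$ and two positive edges. The cone from $r$ over an edge $bg$ is a triangle $T$ with boundary in $\Gamma$ and interior disjoint from $\Gamma$. The sphere meets $T$ in one arc, which runs from $n$ to a second side $e$. Let $h$ be the third side of $T$, and let $e'$ be the third edge meeting $\Sigma$. The edges $e$, $e'$ and $h$ are positive.

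In the link exterior, $\Sigma$ gives a pair of pants bounded by meridians of $C_n$, $C_e$ and $C_{e'}$. The double of $T$ is a pair of pants bounded by longitudes of $C_n$, $C_e$ and $C_h$. They meet in one arc, and their oriented resolution is a four-holed sphere. Its slopes on $C_e$ and $C_n$ are $\pm1$ and $\mp1$, because $\del T$ crosses $\Sigma$ in opposite directions along $e$ and $n$. For a suitable choice of orientations, these are the surgery slopes. After the two surgeries, the surface caps off to an annulus joining the meridian of $C_{e'}$ to the longitude of $C_h$.

Twist along this annulus so as to change the coefficient on $C_{e'}$ from $1$ to $0$. The coefficient on $C_h$ changes from $1$ to either $\infty$ or $1/2$. Thus $Y(G)$ is presented by $\Gamma/e'$ with $h$ either deleted or doubled. The edge $h$ is not a loop in $\Gamma/e'$, since its ends lie on the same side of $\Sigma$. Doubling it would give a lattice of determinant $\det(\Gamma/e')+\det(\Gamma/\{e',h\})\ge2$, as both terms are determinants of sublattices of $L(G)$. Since $H_1(Y(G))=0$, the edge is deleted. Take $\Gamma'=\Gamma/e'-h$.

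It remains to check definiteness. Set $x_r=0$. The lattice of $\Gamma'$ consists of those $x\in L(G)$ which take equal values at the ends of $e'$. For such $x$, the difference across $h$ is $\pm\ip x{E_S}$. So the new form is $\ip xx-\ip x{E_S}^2$, the norm of the projection of $x$ to $E_S^\perp$. This is positive for $x\ne0$, because $x$ is not a multiple of $E_S$.
\end{proof}

\subsection{Removing a tassel.}

A {\em tassel} at a vertex $u$ is a set $P\subset V-u$ which induces a tree and has the following properties. One vertex $b\in P$ has degree $3$ and excess $-1$, and the others have degree $2$ and excess $0$. Every edge leaving $P$ ends at $u$, with the possible exception of a single edge $bw$. Thus $P$ lies on three paths from $b$ to $u$, or on two paths if $bw$ is present.

\begin{lem}\label{lem:tassel}
If $G$ is connected and has a tassel, then $Y(G)\cong Y(G')$ for a connected negative definite graph $G'$ with fewer edges and with $L(G')\cong L(G)$.
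\end{lem}

\begin{proof}
The paths cut the sphere containing $G$ into regions. Designate one region as the outside, taking the one which contains $w$ if $bw$ is present. Any part of $G$ in another region is attached only at $u$. It gives a connected summand along $K_u$, which we may move to the outside. So we can assume that the paths and the regions between them lie in a disk $\Delta$ containing no other vertex.

In the augmented diagram, let $C_n$ be the $(-1)$-framed meridian of $K_b$, placed so that it protrudes into the outside region. Slide $K_u$ over each $K_p$, $p\in P$, by pushing it across $\Delta$ within the plane. The new circle $K_u$ represents $E_u+E_P$. It surrounds the disks $D_p$ and the circles of the edges on our paths, and it runs parallel to $K_b$ through $C_n$ and, if present, $C_{bw}$. Now blow down all of the $(\pm1)$-framed circles.

Suppose that $bw$ is present. The twists which $C_n$ and $C_{bw}$ introduce between $K_u$ and $K_b$ cancel, and $K_w$ clasps this parallel pair once. The components $K_p$ lie in a thin ball which misses $K_u$ and meets the rest of the link in one arc of $K_w$, piercing $D_b$. They therefore form a connected summand along $K_w$. We obtain the link of the graph formed from $G-P$ by adding an edge $uw$ along the old position of $P$, and attaching the tree $P$ by the edge $bw$.

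If $bw$ is absent, then blowing down $C_n$ clasps $K_b$ once with $K_u$, and the components $K_p$ form a connected summand along $K_u$. We obtain the link of the graph formed from $G-P$ by attaching the tree $P$ by a single edge $bu$.

In both cases the new graph is planar, its edges are positive, and it has fewer edges than $G$. Its lattice is $L(G)$, with $E_u$ replaced by $E_u+E_P$ in the basis.
\end{proof}

\section{Proof of the theorem.}

The manifold $Y(G)$ is the connected sum of the manifolds of the components of $G$, and a summand of an L-space is an L-space. So we may assume that $G$ is connected and non-empty, that $L$ is unimodular, and that $Y(G)$ is an L-space. In \S\S\ref{ss:roots}--\ref{ss:a} we also assume that there is no unit set. A {\em root} is a vector of norm $2$, and we call $S$ {\em tight} if $E_S$ is a root.

\subsection{Tight sets generate the lattice.}\label{ss:roots}

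Every non-empty set has norm at least $2$. By (\ref{eqn:sub}), the union and intersection of two intersecting tight sets are tight. The union of two disjoint tight sets joined by an edge is also tight, since its norm is $4-2e(S,T)$.

Let $E_v^*\in L$ denote the dual basis. If $v$ lay in no tight set, then $D=E_v^*$ would satisfy the hypothesis of Proposition \ref{prop:criterion}. But its coordinate at $v$ is $\ip DD>0$. If distinct vertices $v$ and $w$ lay in the same tight sets, then both of the vectors $\pm(E_v^*-E_w^*)$ would satisfy that hypothesis, and they cannot both be $\le0$.

So each vertex $v$ lies in a smallest tight set $T_v$, and $T_w\subsetneq T_v$ whenever $w\in T_v-v$. The roots $E_{T_v}$ are therefore related to the basis $E_v$ by a unitriangular matrix. They generate $L$, and so $L$ is even. Furthermore, a maximal tight set can have no neighbor outside it, so $V$ is tight.

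\subsection{Either $G$ is the $E_8$ tree, or it has a tassel.}\label{ss:tassel}

The positive and negative parts of a vector pair non-positively, so a vector with coordinates of both signs has norm at least $4$. Hence the roots $x\ge0$ form a positive system in the root system of $L$. For tight $S$, the root $E_S$ is a sum of simple roots, and each summand must have coordinates in $\{0,1\}$. Tight sets span $L$, so every simple root occurs in such a sum. Thus there are $N$ simple roots, each of the form $E_S$. Call these sets {\em simple}.

Any two simple sets are nested or disjoint. Indeed, if $S$ and $T$ intersect, then $E_S+E_T=E_{S\cap T}+E_{S\cup T}$, and both terms on the right are positive roots. Expanding in simple roots gives $\{S,T\}=\{S\cap T,S\cup T\}$. By linear independence, each simple set has a vertex lying in no smaller simple set. As there are $N$ simple sets, each has exactly one such vertex.

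If every simple set is a singleton, then $G$ is a connected Dynkin diagram of determinant $1$. So it is the $E_8$ tree, and $Y(G)$ is the Poincar\'e sphere.

Otherwise, let $S$ be minimal among the simple sets which are not singletons. It has a vertex $u$ such that $E_p$ is a simple root for every $p\in S-u$. Let $P$ be a component of the subgraph induced on $S-u$. It is a Dynkin diagram, so it is a tree and $E_P$ is a root. For $p\in P$, let $o(p)$ count the edges from $p$ to $V-S$. Distinct simple roots pair non-positively, so
\[
a(p)+o(p)=\ip{E_S}{E_p}\le0 .
\]
On the other hand, $E_V$ and $E_P$ are positive roots, so $a(P)=\ip{E_V}{E_P}\ge-1$.

Suppose that $a(P)=0$. Then $a(p)=o(p)=0$ for all $p\in P$, so each $p$ has degree $2$ and $P$ is a path. Replacing $E_u$ by $E_u+E_P$ exhibits the span of $P$ as an orthogonal summand of $L$ with determinant $|P|+1$. This contradicts unimodularity.

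Hence $a(P)=-1$. One vertex $b\in P$ has $a(b)=-1$ and $o(b)\le1$, and the others have $a(p)=o(p)=0$. Since $a(p)+d(p)=2$ on $P$, the set $P$ is a tassel at $u$.

\subsection{Theorem \ref{thm:main}(a).}\label{ss:a}

We induct on the number of edges. If $G$ is not the $E_8$ tree, then \S\ref{ss:tassel} and Lemma \ref{lem:tassel} give a connected graph $G'$ with fewer edges which presents the same manifold. Its lattice is even by \S\ref{ss:roots}, so it has no unit set. By induction, $Y(G)$ is the Poincar\'e sphere. \qed

\subsection{Theorem \ref{thm:main}(b).}

We induct on the number of vertices. The empty graph presents $S^3$, and a graph with no unit set is covered by part (a). So let $S$ be a unit set. By Proposition \ref{prop:onebad}, $\Gamma$ has at most one negative edge, and $S$ satisfies the hypothesis of Lemma \ref{lem:unit}. The resulting graph $G'$ presents the same manifold, has fewer vertices, and has at most one bad vertex. The induction hypothesis applies to each of its components. \qed

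\medskip

This argument also recognizes the 3-sphere. For a negative definite graph with at most one bad vertex, $Y(G)\cong S^3$ if and only if the moves of Lemma \ref{lem:unit} reduce $G$ to the empty graph.

\subsection{Corollary \ref{cor:main}.}

Suppose that $G$ is as in the corollary and that $Y(G)$ is an L-space homology sphere. We claim that $a(S)\ge-1$ for every connected set $S$. If not, choose a minimal connected $S$ with $a(S)\le-2$, and put $D=E_V+E_S$. For non-empty $T\subset V$ and $A=S\cap T$, equation (\ref{eqn:form}) gives
\[
\ip{E_T}{E_T}-\ip D{E_T}\ \ge\ \delta(T)-e\big(A,V-(S\cup T)\big)-a(A).
\]
If $A$ is empty, the right side is $\delta(T)\ge2$. Otherwise it is at least $e(A,S-A)-a(A)$. Let $j\ge0$ be the number of components of $S-A$. Then $e(A,S-A)\ge j$ because $S$ is connected, and $a(A)\le j-2$ by the minimality of $S$. So the right side is again at least $2$. Proposition \ref{prop:criterion} gives $D\le0$, which is absurd. This proves the claim.

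A unit set $S$ is connected, since norms add over components. Hence $\delta(S)=1-a(S)\le2$, and 3-edge-connectivity forces $S=V$. The hypothesis on the weights excludes this, so $G$ has no unit set. By \S\ref{ss:tassel}, $G$ is the $E_8$ tree or has a tassel. In either case it has a vertex of degree at most $2$ or a pair of parallel edges, contrary to hypothesis. \qed

\end{document}
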